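# Einstein Adapted Metrics on Bisymmetric and Kowalski Fibrations: Short Proofs

Claude

*Autonomous unpublished manuscript*

## Abstract

We give short proofs of the two classifications in F. Araújo's thesis *Einstein Homogeneous Riemannian Fibrations*. For bisymmetric fibrations of maximal rank, a trace identity and one lemma on Casimir operators replace the root computations made for each triple. Some entries of the thesis's tables are false, and we prove the corrected classification. For Kowalski $n$-symmetric spaces, the Einstein metrics in question are the zeros of one strictly convex function. No computer algebra is used.

## Introduction

The principal result of [A1] classifies Einstein metrics with totally geodesic fibers on fibrations $G/L\to G/K$ of maximal rank with symmetric fiber and base (Theorems 3.1–3.5 there; see also [A2]). Its proof decomposes the isotropy representation of every triple, counts root strings on each summand, and solves several quartics with Maple. A second classification, for Kowalski spaces (Theorems 4.1–4.3 there; see also [A3]), uses Maple elimination and a discriminant estimate. We prove both without assuming any result of these papers.

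In Section 1 we compute the Ricci curvature of an adapted metric. In Section 2 we write the Einstein equations of a bisymmetric fibration. The Casimir operator of each factor of the fiber must be scalar on the horizontal space, so a trace gives its eigenvalue.

Section 3 determines when this operator is scalar and deduces the classification. It covers every class of bisymmetric metrics classified in [A1]. The entries that need correction are identified in the Closing Remarks.

In Section 4 we treat Kowalski spaces, using the Einstein constant as the only unknown.

## 1. The Ricci Curvature

Einstein metrics obtained by rescaling fibers go back to Jensen [Je] and to the canonical variation [Be, 9.G]. Casimir operators and their traces are standard tools, used in particular by Wang and Ziller [WZ]. Dickinson and Kerr [DK] treat spaces with two isotropy summands, which include some of ours. Chen, Nikonorov and Nikonorova [CNN] classify all invariant Einstein metrics on $G_0^4/\triangle G_0$. The formulas of this section are those of [A1, Ch. 1], with a shorter derivation.

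### 1.1 Notation

Let $L\subsetneq K\subsetneq G$ be compact connected Lie groups, with $G$ semisimple. Put $M=G/L$, $N=G/K$, $F=K/L$ and $B=-Kill_{\mathfrak g}$. Decompose $\mathfrak k=\mathfrak l\oplus\mathfrak p$ and $\mathfrak g=\mathfrak k\oplus\mathfrak n$ orthogonally for $B$. The Casimir operator of a subspace $U$ with $B$-orthonormal basis $(u_i)$ is $C_U=-\sum ad_{u_i}^2$. In particular $C_{\mathfrak g}=Id$.

An **adapted** metric $g_M$ is the orthogonal sum of an $Ad\,L$-invariant scalar product $g_F$ on $\mathfrak p$ and an $Ad\,K$-invariant one $g_N$ on $\mathfrak n$. Diagonalizing gives
$$g_M=\bigoplus_a\lambda_aB|_{\mathfrak p_a}\oplus\bigoplus_k\mu_kB|_{\mathfrak n_k},$$
with each $\mathfrak n_k$ invariant under $K$. The metric is **binormal** if $g_F$ and $g_N$ are multiples of $B$.

### 1.2 The Ricci Curvature of an Adapted Metric

Let $(e_i)$ be a $B$-orthonormal basis compatible with these summands, with metric coefficients $x_i$. Let $X,Y$ lie in summands with coefficients $x,y$. The general formula [Be, 7.38] reads
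$$Ric(X,Y)=-\frac12Kill_{\mathfrak g}(X,Y)+\frac14\sum_{i,j}\frac{xy-x_i^2-x_j^2}{x_ix_j}B([X,e_i],e_j)B([Y,e_i],e_j).\tag{1}$$
It also applies to $N$, and to $F$ with $Kill_{\mathfrak k}=-B(C_{\mathfrak k}\cdot,\cdot)$ in the first term. For a symmetric decomposition the sum vanishes.

**Proposition 1.1.** *If $X\in\mathfrak p_a$, then*
$$Ric(X,Y)=Ric^F(X,Y_{\mathfrak p})+\frac{\lambda_ay}{4}\sum_k\frac{B(C_{\mathfrak n_k}X,Y)}{\mu_k^2}.$$
*If $X\in\mathfrak n_k$ and $Y\in\mathfrak n$, then*
$$Ric(X,Y)=Ric^N(X,Y)-\frac1{2\mu_k}\sum_a\lambda_aB(C_{\mathfrak p_a}X,Y).$$

*Proof.* If $X\in\mathfrak p_a$, then $ad_X$ preserves $\mathfrak k$ and each $\mathfrak n_k$. The pairs $(e_i,e_j)$ in $\mathfrak n_k\times\mathfrak n_k$ contribute $\frac14(\lambda_ay/\mu_k^2-2)B(C_{\mathfrak n_k}X,Y)$ to (1). The terms containing $-2$ change $\frac12B(X,Y)$ into $\frac12B(C_{\mathfrak k}X,Y)$. Together with the pairs in $\mathfrak p\times\mathfrak p$, this gives $Ric^F(X,Y_{\mathfrak p})$.

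If $X\in\mathfrak n_k$, the Killing term and the pairs in $\mathfrak n\times\mathfrak n$ give $Ric^N$. The remaining pairs lie in $\mathfrak p_a\times\mathfrak n_k$ or $\mathfrak n_k\times\mathfrak p_a$. Each of these two sets contributes $-\frac{\lambda_a}{4\mu_k}B(C_{\mathfrak p_a}X,Y)$. $\Box$

## 2. Riemannian Fibrations with Symmetric Fiber and Base

In Sections 2 and 3, $(\mathfrak g,\mathfrak k,\mathfrak l)$ is a **bisymmetric triple of maximal rank**: $\mathfrak g$ is simple, $(\mathfrak g,\mathfrak k)$ and $(\mathfrak k,\mathfrak l)$ are symmetric pairs, and $\mathfrak l$ has the rank of $\mathfrak g$.

Let $\mathfrak k_a=\mathfrak l_a\oplus\mathfrak p_a$, $a=1,\dots,s$, be the simple ideals of $\mathfrak k$ not contained in $\mathfrak l$. We call the pairs $(\mathfrak k_a,\mathfrak l_a)$ the **factors**. The triple has **Type I** if $s=1$ and **Type II** if $s=2$.

The $\mathfrak p_a$ are $L$-irreducible and $\mathfrak n$ is $K$-irreducible. Their sets of roots are disjoint. So every invariant metric making $M\to N$ a Riemannian submersion is homothetic to
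$$g_M=\bigoplus_at_aB|_{\mathfrak p_a}\oplus B|_{\mathfrak n}.$$
We count metrics up to homothety. Define $\gamma_a\in(0,1)$ by $Kill_{\mathfrak k_a}=\gamma_aKill_{\mathfrak g}|_{\mathfrak k_a}$. Call a factor **admissible** if $C_{\mathfrak p_a}$ is scalar on $\mathfrak n$.

**Proposition 2.1.** *The mean eigenvalue of $C_{\mathfrak p_a}$ on $\mathfrak n$ is*
$$b_a=(1-\gamma_a)\frac{\dim\mathfrak p_a}{\dim\mathfrak n}.\tag{2}$$
*The metric $g_M$ is Einstein if and only if all factors are admissible and*
$$\frac{2\gamma_a}{t_a}+(1-\gamma_a)t_a=2-2\sum_ib_it_i,\qquad a=1,\dots,s.\tag{3}$$

*Proof.* The trace of $C_{\mathfrak p_a}$ is $\dim\mathfrak p_a$ on $\mathfrak g$ and $\gamma_a\dim\mathfrak p_a$ on $\mathfrak k$. This gives (2).

Since $C_{\mathfrak n}=1-\gamma_a$ on $\mathfrak k_a$, Proposition 1.1 shows that the mixed terms vanish and
$$Ric|_{\mathfrak p_a}=\Big(\frac{\gamma_a}2+\frac{1-\gamma_a}4t_a^2\Big)B,\qquad Ric|_{\mathfrak n}=\frac12B-\frac12\sum_at_aB(C_{\mathfrak p_a}\cdot,\cdot).$$
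If $g_M$ is Einstein, then $\sum t_iC_{\mathfrak p_i}$ is scalar on $\mathfrak n$. The terms with $i\ne a$ commute with $\mathfrak k_a$, hence so does $C_{\mathfrak p_a}|_{\mathfrak n}$. This symmetric operator also commutes with the other ideals of $\mathfrak k$, so it is scalar by irreducibility. For admissible factors, $Ric=Eg_M$ says exactly that both sides of (3) equal $4E$. $\Box$

Put
$$z_a=(1-\gamma_a)t_a,\qquad c_a=2\gamma_a(1-\gamma_a),\qquad w_a=\frac{2\dim\mathfrak p_a}{\dim\mathfrak n}.$$
Then (3) becomes $z_a+c_a/z_a=2-\sum w_iz_i$. The following corollary condenses [A1, §2.5], including its irrationality argument.

**Corollary 2.2.** *Suppose all factors are admissible.*

*(i) The metrics $g_M$ and $g_F$ are both Einstein exactly when the $c_a$ have a common value $c$ and, with a common sign,*
$$\frac1{t_a}=\frac{1\pm\sqrt\Delta}{2\gamma_a},\qquad \Delta=1-c\Big(1+\sum w_i\Big)\ge0.\tag{4}$$

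*(ii) The binormal Einstein metrics are the metrics (4) for which all $\gamma_a$ agree.*

*(iii) Let $s=2$ and $c_1=c_2$, that is, $\gamma_2\in\{\gamma_1,1-\gamma_1\}$. The Einstein adapted metrics are those of (4) together with*
$$z_1=\frac{1\pm\sqrt D}{1+w_1},\quad z_2=\frac{1\mp\sqrt D}{1+w_2},\qquad D=\Delta-cw_1w_2\ge0.\tag{5}$$

*Proof.* (i) The fiber is Einstein when the numbers $2\gamma_a/t_a=c_a/z_a$ agree. By (3), this means that the $z_a$ agree, and then so do the $c_a$. What remains is $(1+\sum w_i)z^2-2z+c=0$.

(ii) If every $t_a$ equals $t$, then $(\gamma_a-\gamma_i)(2/t-t)=0$. The value $t=\sqrt2$ would give $1+2\sum b_i=\sqrt2$, whereas the $b_i$ are rational. So the $\gamma_a$ agree and (i) applies.

(iii) The equation $z_1+c/z_1=z_2+c/z_2$ gives $z_1=z_2$ or $z_1z_2=c$. In the second case, (3) says that the two numbers $(1+w_a)z_a$ have sum $2$. Their product is $1-D$. $\Box$

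## 3. Bisymmetric Fibrations of Maximal Rank

### 3.1 Admissible Factors

We use Cartan's list of symmetric pairs of equal rank and their isotropy representations ([He, Ch. X], [Wo, Ch. 8]). Under a simple ideal of $\mathfrak k$, the module $\mathfrak n^{\mathbb C}$ is a sum of copies of a module $V$ and its dual, as follows.

| $\mathfrak g\supset\mathfrak k$ | $V$ |
|---|---|
| $\mathfrak{su}_d\supset\mathfrak s(\mathfrak u_m\oplus\mathfrak u_{d-m})$; $\mathfrak{sp}_d\supset\mathfrak{sp}_m\oplus\mathfrak{sp}_{d-m}$ | standard module of the block |
| $\mathfrak{so}_d\supset\mathfrak{so}_m\oplus\mathfrak{so}_{d-m}$, $d\ge7$, $m(d-m)$ even | standard module; $\mathbb C^2$ for either ideal of $\mathfrak{so}_4$ |
| $\mathfrak{so}_{2m}\supset\mathfrak u_m$, $m\ge5$; $\mathfrak{sp}_m\supset\mathfrak u_m$ | $\Lambda^2\mathbb C^m$; $S^2\mathbb C^m$ |
| $\mathfrak g_2,\mathfrak f_4,\mathfrak e_6,\mathfrak e_7,\mathfrak e_8\supset\mathfrak{su}_2\oplus\mathfrak s$, with $\mathfrak s=\mathfrak{su}_2,\mathfrak{sp}_3,\mathfrak{su}_6,\mathfrak{so}_{12},\mathfrak e_7$ | $\mathbb C^2$ for the long root $\mathfrak{su}_2$; for $\mathfrak s$: $S^3\mathbb C^2$, $\mathbb C^{14}$, $\Lambda^3\mathbb C^6$, half-spin, $\mathbb C^{56}$ |
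| $\mathfrak f_4\supset\mathfrak{so}_9$; $\mathfrak e_6\supset\mathfrak{so}_{10}\oplus\mathbb R$; $\mathfrak e_8\supset\mathfrak{so}_{16}$ | spin or half-spin |
| $\mathfrak e_7\supset\mathfrak{su}_8$; $\mathfrak e_7\supset\mathfrak e_6\oplus\mathbb R$ | $\Lambda^4\mathbb C^8$; $\mathbb C^{27}$ |

The omitted pairs of low rank are isomorphic to listed ones.

A long root has squared Killing length $1/h$, where $h$ is the dual Coxeter number. It equals $d,d-2,d+1$ for $\mathfrak{su}_d,\mathfrak{so}_d,\mathfrak{sp}_d$, and $4,9,12,18,30$ for $\mathfrak g_2,\mathfrak f_4,\mathfrak e_6,\mathfrak e_7,\mathfrak e_8$. Hence $\gamma_a=h(\mathfrak k_a)/h(\mathfrak g)$ whenever $\mathfrak k_a$ contains a long root of $\mathfrak g$. From now on $h=h(\mathfrak g)$.

**Lemma 3.1.** *The admissible factors are exactly those of Table 1 (§3.4).*

*Proof.* We must decide whether $C=C_{\mathfrak p_a}$ is scalar on $V$. There are four cases.

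*Exterior and symmetric powers of $\mathbb C^m$.* Here $\mathfrak l_a=\mathfrak s(\mathfrak u_i\oplus\mathfrak u_j)$ with $i\le j$, and $C$ is proportional to $\sum_{\alpha\le i<\beta}(E_{\alpha\beta}E_{\beta\alpha}+E_{\beta\alpha}E_{\alpha\beta})$. On a monomial of degree $r$ with $u$ factors from $\mathbb C^i$, this sum has eigenvalue
$$f(u)=uj+(r-u)i\mp2u(r-u),$$
with the minus sign for $\Lambda^r$ and the plus sign for $S^r$.

A quadratic cannot take one value at three points. This excludes $S^r$ for $r\ge2$. For $\Lambda^r$ with $r\le m/2$, the values $u=0,\dots,\min(r,i)$ occur. So $C$ is scalar exactly when $\min(r,i)=1$ and $f(1)-f(0)=j-i-2(r-1)=0$. Thus either $r=1$ and $i=j$, or $i=1$ and $m=2r$.

*Standard modules of $\mathfrak{so}_m$ and $\mathfrak{sp}_m$.* If $\mathfrak l_a$ is unitary, $V$ is the sum of an irreducible $\mathfrak l_a$-module and its dual, so $C$ is scalar. Otherwise $\mathfrak l_a$ has two blocks, of sizes $i$ and $j$, and $C$ is scalar on each. Elements of $\mathfrak p_a$ interchange the blocks, so $C$ has the same positive trace on both. Hence it is scalar exactly when $i=j$. In the orthogonal case, maximal rank then forces $4\mid m$.

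*Spin modules.* For $\mathfrak l_a=\mathfrak{so}_i\oplus\mathfrak{so}_j$, the operator $C$ is a multiple of a sum of Clifford squares $(e_\alpha e_\beta)^2=-1$, so it is scalar.

For $\mathfrak u_k\subset\mathfrak{so}_{2k}$, with $k=5,6,8$, the module is the even or odd part of $\Lambda\mathbb C^k$. The root vectors of $\mathfrak p_a$ insert or remove a pair of indices. So $C$ acts on $\Lambda^u$ by a fixed multiple of $\binom u2+\binom{k-u}2$. At least three values of $u$ occur, and $C$ is not scalar.

*The modules $\mathbb C^{14},\mathbb C^{27},\mathbb C^{56}$.* Write $C=\sum ad_{E_{-\alpha}}ad_{E_\alpha}$ over the roots of $\mathfrak p_a$, with $Kill(E_\alpha,E_{-\alpha})=1$. By $\mathfrak{sl}_2$ theory, each term multiplies a root vector by an integer times $|\alpha|^2/2$. So if $C$ is scalar, then $36b_a$ is an integer for $\mathfrak g=\mathfrak f_4,\mathfrak e_7$, and $60b_a$ is an integer for $\mathfrak g=\mathfrak e_8$. By (2), these numbers are:

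- $\frac57\dim\mathfrak p_a$ for $\mathfrak{sp}_3\subset\mathfrak f_4$, where $\dim\mathfrak p_a=8$ or $12$;
- $\frac29\dim\mathfrak p_a$ for $\mathfrak e_6\subset\mathfrak e_7$, where $\dim\mathfrak p_a=32$ or $40$;
- $\frac3{14}\dim\mathfrak p_a$ for $\mathfrak e_7\subset\mathfrak e_8$, where $\dim\mathfrak p_a=54$, $64$ or $70$.

Only $70$ survives. Then $\mathfrak l_a=\mathfrak{su}_8$ and $V=\Lambda^2\mathbb C^8\oplus(\Lambda^2\mathbb C^8)^*$, so $C$ is scalar. $\Box$

### 3.2 Einstein Metrics for Type I

**Theorem 3.2.** *A triple of Type I has an Einstein adapted metric exactly when its factor is in Table 1 with $\Delta\ge0$. The metrics are*
$$B|_{\mathfrak p}\oplus XB|_{\mathfrak n},\qquad X=\frac{1\pm\sqrt\Delta}{2\gamma}.$$
*Their number is:*

- *two in rows 1–6, with $X=\frac12$ and $X=\frac1\gamma-\frac12$;*
- *two, one or none in row 7, as $(d-m)^2-2m+4$ is positive, zero or negative;*
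- *two in row 8;*
- *two in rows 9–12, except for $\{i,j\}=\{3,6\},\{4,5\},\{4,6\},\{6,6\}$, where there are none;*
- *none in row 13.*

*Proof.* Apply Proposition 2.1, Lemma 3.1 and (4) with $s=1$. The last column of Table 1 is $\Delta=1-2\gamma(1-\gamma)(1+2\dim\mathfrak p/\dim\mathfrak n)$. $\Box$

### 3.3 Einstein Metrics for Type II

By Lemma 3.1, two admissible factors arise in three ways:

- one from each block of a classical $\mathfrak k$;
- both from one block $\mathfrak{so}_4$;
- for exceptional $\mathfrak g$, row 5, 11 or 13 together with row 4.

In the last case $(\gamma_1,\gamma_2)$ is $(\frac12,\frac16)$, $(\frac59,\frac19)$ or $(\frac35,\frac1{15})$, so $c_1\ne c_2$.

**Theorem 3.3.** *Consider triples of Type II, with the labels of Table 2.*

*(i) Einstein adapted metrics with Einstein fiber exist exactly in case (a), where there is one, and in cases (b), (d) and (c) with $k=0$, where there are two. They are given by (4).*

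*(ii) These metrics are binormal, except in (a) with unequal blocks. There are no other binormal Einstein metrics.*

*(iii) Suppose $\gamma_2\in\{\gamma_1,1-\gamma_1\}$. Einstein adapted metrics with non-Einstein fiber exist exactly in case (d), and in case (b) with $k=2$ and $4\le m\le12$. There are two, given by (5).*

*Proof.* For factors in different blocks, $\gamma_1+\gamma_2$ equals $1$, $\frac{d-4}{d-2}$ or $\frac{d+2}{d+1}$ in the unitary, orthogonal and symplectic cases. In the last two, $c_1=c_2$ therefore means that the blocks have equal size. So Table 2 lists all admissible triples with $c_1=c_2$. Its discriminants follow by substitution in (4) and (5), and Corollary 2.2 gives (i) and (ii).

In (a) and (c) we have $D<0$, and in (d) we have $D>0$. In (b), the inequality $D\ge0$ reads
$$m(m-2)\le8,\qquad(m-2)^2\le4m,\qquad(m-2)^3\le8m(m-1)$$
for $k=0,1,2$ respectively. The first two fail for $m\ge8$. For even $m\ge4$ the third holds, strictly, exactly when $m\le12$, since $(m-2)^3/(m(m-1))$ is increasing. In every surviving case $w_1=w_2$ and $D>0$. Hence $z_1\ne z_2$ in (5), and the fiber is not Einstein. $\Box$

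**Remark.** In [A1], the fiber $SO(4)/(SO(2)\times SO(2))$ is counted as one factor. This amounts to giving its two summands the same coefficient. They have the same $\gamma$, so Section 2 applies to their sum, and the tables remain valid with $m=4$ in row 7. Under this convention (b) also allows $m=4$ for $k=0,1$. For $k=1$ we get $D=\frac16$ and two more metrics (5). For $k=0$ we get $D=0$ and nothing beyond (4).

**Theorem 3.4.** *For exceptional $\mathfrak g$, the triples of Type II with Einstein adapted metrics are exactly the following. None of the metrics is binormal or has Einstein fiber.*

| $\mathfrak g$ | $\mathfrak k$ | $\mathfrak l$ | Number of metrics |
|---|---|---|---|
| $\mathfrak e_6$ | $\mathfrak{su}_6\oplus\mathfrak{su}_2$ | $\mathfrak u_5\oplus\mathbb R$ | 4 |
| $\mathfrak e_7$ | $\mathfrak{so}_{12}\oplus\mathfrak{su}_2$ | $\mathfrak{so}_2\oplus\mathfrak{so}_{10}\oplus\mathbb R$ | 4 |
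| $\mathfrak e_7$ | $\mathfrak{so}_{12}\oplus\mathfrak{su}_2$ | $\mathfrak{so}_4\oplus\mathfrak{so}_8\oplus\mathbb R$ | 2 |

*Proof.* The second assertion follows from $c_1\ne c_2$. Put $t=t_1$. Since $\gamma_2=2/h$ and $b_2=1/(2h)$, system (3) is equivalent to
$$t_2=u(t):=h\Big(2-\frac{2\gamma_1}t-(1-\gamma_1+2b_1)t\Big)>0,$$
$$\Psi(t):=\frac4{u(t)}+(h-2)u(t)-h\Big(\frac{2\gamma_1}t+(1-\gamma_1)t\Big)=0.$$
The function $u$ takes positive values on $t>0$ only if the first factor has $\Delta>0$ in Table 1. This leaves the three listed triples, for which
$$u=24-\frac{12}t-9t,\qquad u=36-\frac{20}t-13t,\qquad u=36-\frac{20}t-16t.$$
At both ends of the interval $\{u>0\}$ we have $u\to0$ and $\Psi\to+\infty$. There are at most four zeros, because $t^2u\Psi$ is a nonzero polynomial of degree at most four. The term subtracted in $\Psi$ is at least $12\sqrt2>16$ for $\mathfrak e_6$, and at least $8\sqrt{10}>25$ for $\mathfrak e_7$.

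In the first two cases, $u(1)=3$ and $\Psi(1)>0$. On each side of $t=1$ there is a point with $u=1$, and there $\Psi<0$. This gives four zeros.

In the third case, $u(9/8)=2/9$, so $\Psi(9/8)<0$. Moreover $u\le36-16\sqrt5<\frac14$, and therefore
$$\Psi''=\frac{8u'^2}{u^3}+\frac{40}{t^3}\Big(\frac4{u^2}-17\Big)>0.$$
So there are exactly two zeros. $\Box$

### 3.4 Tables

**Table 1. Admissible factors.** In rows 9–12, $i+j$ is the size of the block and $ij$ is positive and even. Row 2 with $m=4$ means $\mathfrak{su}_2\supset\mathbb R$ in one ideal of $\mathfrak{so}_4$.

| | $\mathfrak g$ | $\mathfrak k_a\supset\mathfrak l_a$ | $\gamma$ | $\dim\mathfrak p_a$ | $\dim\mathfrak n$ | $\Delta$ (Type I) |
|---|---|---|---|---|---|---|
| 1 | $\mathfrak{su}_d$ | $\mathfrak{su}_m\supset\mathfrak s(\mathfrak u_{m/2}\oplus\mathfrak u_{m/2})$ | $\frac md$ | $\frac{m^2}2$ | $2m(d-m)$ | $(1-\gamma)^2$ |
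| 2 | $\mathfrak{so}_d$ | $\mathfrak{so}_m\supset\mathfrak u_{m/2}$, $m\ge4$ | $\frac{m-2}{d-2}$ | $\frac{m(m-2)}4$ | $m(d-m)$ | $(1-\gamma)^2$ |
| 3 | $\mathfrak{sp}_d$ | $\mathfrak{sp}_m\supset\mathfrak u_m$ | $\frac{m+1}{d+1}$ | $m(m+1)$ | $4m(d-m)$ | $(1-\gamma)^2$ |
| 4 | exceptional | long root $\mathfrak{su}_2\supset\mathbb R$ | $\frac2h$ | $2$ | $4(h-2)$ | $(1-\gamma)^2$ |
| 5 | $\mathfrak e_6$ | $\mathfrak{su}_6\supset\mathfrak u_5$ | $\frac12$ | $10$ | $40$ | $(1-\gamma)^2$ |
| 6 | $\mathfrak e_7$ | $\mathfrak{su}_8\supset\mathfrak u_7$ | $\frac49$ | $14$ | $70$ | $(1-\gamma)^2$ |
| 7 | $\mathfrak{so}_d$ | $\mathfrak{so}_m\supset\mathfrak{so}_{m/2}\oplus\mathfrak{so}_{m/2}$, $m=8,12,\dots$ | $\frac{m-2}{d-2}$ | $\frac{m^2}4$ | $m(d-m)$ | $\frac{(d-m)^2-2m+4}{(d-2)^2}$ |
| 8 | $\mathfrak{sp}_d$ | $\mathfrak{sp}_m\supset\mathfrak{sp}_{m/2}\oplus\mathfrak{sp}_{m/2}$ | $\frac{m+1}{d+1}$ | $m^2$ | $4m(d-m)$ | $\frac{(d-m)^2+m+1}{(d+1)^2}$ |
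| 9 | $\mathfrak f_4$ | $\mathfrak{so}_9\supset\mathfrak{so}_i\oplus\mathfrak{so}_j$ | $\frac79$ | $ij$ | $16$ | $\frac{106-7ij}{162}$ |
| 10 | $\mathfrak e_6$ | $\mathfrak{so}_{10}\supset\mathfrak{so}_i\oplus\mathfrak{so}_j$ | $\frac23$ | $ij$ | $32$ | $\frac{20-ij}{36}$ |
| 11 | $\mathfrak e_7$ | $\mathfrak{so}_{12}\supset\mathfrak{so}_i\oplus\mathfrak{so}_j$ | $\frac59$ | $ij$ | $64$ | $\frac{164-5ij}{324}$ |
| 12 | $\mathfrak e_8$ | $\mathfrak{so}_{16}\supset\mathfrak{so}_i\oplus\mathfrak{so}_j$ | $\frac7{15}$ | $ij$ | $128$ | $\frac{452-7ij}{900}$ |
| 13 | $\mathfrak e_8$ | $\mathfrak e_7\supset\mathfrak{su}_8$ | $\frac35$ | $70$ | $112$ | $-\frac2{25}$ |

**Table 2. Admissible triples of Type II with $c_1=c_2$.** In (b) and (c), both blocks have size $m$, and $k\in\{0,1,2\}$.

| | $\mathfrak g$ | Factors | $\Delta$ | $\Delta-D$ |
|---|---|---|---|---|
| (a) | $\mathfrak{su}_d$ | two from row 1 | $0$ | $\frac12\gamma_1\gamma_2$ |
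| (b) | $\mathfrak{so}_{2m}$ | one per block: $k$ from row 2, $2-k$ from row 7 | $\frac{4+2k(m-2)}{(2m-2)^2}$ | $\frac{(m-2)^{k+1}m^{1-k}}{2(2m-2)^2}$ |
| (c) | $\mathfrak{sp}_{2m}$ | $k$ from row 3, $2-k$ from row 8 | $\frac{1-k(m+1)}{(2m+1)^2}$ | $\frac{(m+1)^{k+1}m^{1-k}}{2(2m+1)^2}$ |
| (d) | $\mathfrak{so}_{q+4}$, $q\ge3$ | both ideals of one block $\mathfrak{so}_4$ | $\frac{q^2-4}{(q+2)^2}$ | $\frac4{q(q+2)^2}$ |

## 4. Kowalski $n$-Symmetric Spaces

### 4.1 The Einstein Equations

Let $G_0$ be compact, connected and simple, and let $n=p+q$ with $2\le p\le q$. Take
$$G=G_0^n,\qquad K=\triangle^pG_0\times\triangle^qG_0,\qquad L=\triangle^nG_0.$$
Write $\mathfrak g=\mathbb R^n\otimes\mathfrak g_0$. Then $\mathfrak p=(q,\dots,q,-p,\dots,-p)\otimes\mathfrak g_0$. Also $\mathfrak n=\mathfrak n_1\oplus\mathfrak n_2$, where the summands consist of the tuples with sum zero supported in the first $p$ and last $q$ places. Consider
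$$g_M=B|_{\mathfrak p}\oplus\mu_1B|_{\mathfrak n_1}\oplus\mu_2B|_{\mathfrak n_2}.\tag{6}$$
As in [A1, Ch. 4], orthogonality of $\mathfrak p$ and $\mathfrak n$ is assumed here; it is not automatic.

For a unit vector $v$ we have $C_{v\otimes\mathfrak g_0}=\mathrm{diag}(v_i^2)\otimes Id$. So on the first $p$ factors
$$C_{\mathfrak p}=\frac q{np},\qquad C_{\mathfrak k}=\frac1p,\qquad C_{\mathfrak n_1}=1-\frac1p,\qquad C_{\mathfrak n_2}=0,$$
and symmetrically on the rest. In particular $C_{\mathfrak n_j}\mathfrak p\subset\mathfrak k$, so the mixed Ricci terms vanish.

The base is a product of multiples of standard metrics. For these, (1) gives the formula $Ric^N=\frac14B+\frac12B(C_{\mathfrak k}\cdot,\cdot)$ of [WZ].

The map $(a,b)\mapsto ab^{-1}$ identifies the fiber with $G_0$ carrying a bi-invariant metric, whose Ricci form is $-\frac14Kill_{\mathfrak g_0}$. It sends $(qX,\dots,-pX)$, of squared $B$-length $-npq\,Kill_{\mathfrak g_0}(X,X)$, to $nX$. Hence $Ric^F=\frac n{4pq}B$.

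Put $x=\frac q{n\mu_1}$, $y=\frac p{n\mu_2}$ and $e=\frac{4pq}nE$. By Proposition 1.1, $Ric=Eg_M$ becomes
$$e=(p+2)x-2x^2=(q+2)y-2y^2=1+(p-1)x^2+(q-1)y^2.\tag{7}$$

### 4.2 Existence and Uniqueness

**Theorem 4.1.** *For $n=4$, the only Einstein adapted metric is the standard one. For $n>4$, exactly two metrics (6) are Einstein, one of them standard. The other is binormal exactly when $p=q$, and then $\mu_1=\mu_2=n/4$. For each of these Einstein metrics, the base is Einstein exactly when $p=q$.*

*Proof.* A positive solution of (7) satisfies $(q-1)y^2=(1-x)((p+1)x-1)$. Thus $x<1$, and likewise $y<1$.

The function $(p+2)x-2x^2$ is increasing and strictly concave from $[0,1]$ onto $[0,p]$. Its inverse $x(e)$ is nonnegative and strictly convex. Define $y(e)$ in the same way with $q$. The positive solutions of (7) then correspond to the zeros of the strictly convex function
$$\varphi(e)=1+(p-1)x(e)^2+(q-1)y(e)^2-e,\qquad0\le e\le p.$$
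It is positive at both ends, since $\varphi(0)=1$ and $\varphi(p)=(q-1)y(p)^2$.

The standard metric has $x=q/n$ and $y=p/n$, and gives the zero $e_0=pq(n+2)/n^2$. At this point $x+y=1$, so
$$\begin{aligned}\varphi'(e_0)&=\frac{2(p-1)x}{p+2-4x}-x+\frac{2(q-1)y}{q+2-4y}-y\\&=\frac{pq(n-4)}{n^2}\Big(\frac1{p+2-4x}+\frac1{q+2-4y}\Big).\end{aligned}$$
If $n>4$, this is positive, so there is exactly one other zero. If $n=4$, then $e_0$ is the minimum and the only zero. In that case $\mathfrak n_1$ and $\mathfrak n_2$ are inequivalent irreducible $K$-modules, so (6) exhausts the adapted metrics up to homothety.

If $p=q$, then $x(e)=y(e)$, and (7) becomes $(2x-1)(px-1)=0$. So $\mu_1=\mu_2\in\{1,n/4\}$, and the base is Einstein.

Conversely, suppose $\mu_1=\mu_2=\mu$. Then $px=qy$, so (7) gives $(x-y)(1-x-y)=0$. Since $x+y=1/\mu$, either $p=q$ or the metric is standard. Finally, an Einstein base means $(p+2)x=(q+2)y$. By (7), this forces $x=y$ and $p=q$. $\Box$

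**Corollary 4.2.** *Split $\mathfrak n_1$ into the summands $(1,\dots,1,-j,0,\dots,0)\otimes\mathfrak g_0$, with $j$ entries equal to $1$ and $1\le j<p$. Split $\mathfrak n_2$ likewise. Allowing a separate coefficient on each summand gives no further Einstein metric.*

*Proof.* Let $\nu_j$ be the inverse square of the coefficient on the $j$-th summand $\mathfrak n_{1,j}$. Let $d_i$ be the value of $\sum\nu_jC_{\mathfrak n_{1,j}}$ on the $i$-th factor of $\mathfrak g$. By Proposition 1.1, $Ric(\mathfrak p,\mathfrak n)=0$ requires $d_1=\dots=d_p$. But $d_{j+1}-d_j=\frac{j-1}j(\nu_j-\nu_{j-1})$ for $2\le j<p$, so the $\nu_j$ agree. The same holds on $\mathfrak n_2$, and the metric has the form (6). $\Box$

## 5. Closing Remarks

Section 4 confirms the classification of [A1, Ch. 4]. Section 3 differs from the tables of [A1] in the following places.

1. **The short root $\mathfrak{su}_2\subset\mathfrak g_2$ is not admissible.** On $S^3\mathbb C^2$, the function $f$ of Lemma 3.1 takes the values $3$ and $7$. The corresponding triples of Types I and II must be deleted.

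2. **The eigenvalue in row 8 is twice the printed one**, by (2). This changes the metrics of Type I. It also removes every symplectic metric of Type II except two binormal ones, with $X=1$ and $X=m/(m+1)$. The value $X=1$ recovers the standard Einstein metric on $Sp(4l)/Sp(l)^4$ from [WZ].

3. **The values $b_1$ and $b_2$ are interchanged** for the admissible triples of Type II in $\mathfrak e_6$ and $\mathfrak e_7$. The numerical solutions change, and $\mathfrak l=\mathfrak{so}_6\oplus\mathfrak{so}_6\oplus\mathbb R$ has none. The counts $4,4,2$ for the other three triples stand.

4. **Some coefficients need replacing.** For $(\mathfrak f_4,\mathfrak{so}_9,\mathfrak{so}_7\oplus\mathbb R)$ they are $X=\frac12,\frac{11}{14}$. For the orthogonal metrics with non-Einstein fiber they are given by (5). In row 7, the number of metrics depends on the sign of $\Delta$.

5. **The algebra $\mathfrak{so}_4$ is not simple.** Separating its ideals gives the two non-binormal metrics of case (d). It also allows fibers with three or four factors. For these, Proposition 2.1 gives the full Einstein system, and the Remark in §3.3 covers the metrics classified in [A1].
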